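\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\usepackage{hyperref}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Subfactors of Thoma characters]{Classification of the subfactors associated with Thoma characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In any II$_1$ factor representation of the infinite symmetric group, the stabilizer of a point generates a subfactor. We classify these subfactors up to isomorphism for all Thoma parameters, including those of infinite index. We determine the index, the relative entropy and the decomposition of the associated bimodules, as well as the standard invariant when the index is finite. We also decide, for every subgroup of the infinite symmetric group, whether the algebra it generates is irreducible, has finite index, or has finite relative entropy.
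\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Thoma~\cite{Th}, the finite factor representations of the infinite symmetric group $S_\infty$ are labeled by parameters $\kappa = (\alpha;\beta;\gamma)$, where $\alpha$ and $\beta$ are sequences and $\gamma$ is a number. Vershik--Kerov~\cite{VK} gave models for these representations, and Olshanski~\cite{Ol} and Okounkov~\cite{Ok} placed them in a larger theory of representations of $S_\infty \times S_\infty$. Apart from the two one-dimensional cases, the resulting algebra $M_\kappa$ is the hyperfinite II$_1$ factor, which carries no information on $\kappa$. The stabilizer of a point generates a subfactor $N_\kappa \subset M_\kappa$, and one may ask how much of $\kappa$ this inclusion remembers.

Yamashita~\cite{Ya} characterized the parameters for which $N_\kappa \subset M_\kappa$ is irreducible, and those for which it has finite index. For $\gamma = 0$ he also computed the relative commutant and obtained an upper bound for the relative entropy, attained when neither $\alpha$ nor $\beta$ has a repeated nonzero entry. For $\alpha_1 + \alpha_2 = 1$ he identified the inclusion with a subfactor generated by Jones projections. Gohm--K\"ostler~\cite{GK} independently found the irreducibility criterion, and gave generators for the relative commutants of the stabilizers of finitely many points. Lechner--Pennig--Wood~\cite{LPW} later used these subfactors to classify involutive $R$-matrices, and Conti--Lechner~\cite{CL} obtained index bounds for subfactors associated with unitary $R$-matrices. To our knowledge, neither the isomorphism classes nor the value of the index have been determined in general.

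Our main result is the classification up to isomorphism (Theorem~\ref{thm:class}). \emph{Two parameters give isomorphic subfactors if and only if, for every $t > 0$, they have the same unordered pair of multiplicities of $t$ in $\alpha$ and in $\beta$.} For $\gamma = 0$ we obtain
\[
[M_\kappa : N_\kappa] = \sum_{\alpha_i > 0} \frac{1}{\alpha_i} + \sum_{\beta_i > 0} \frac{1}{\beta_i}, \quad
H(M_\kappa \mid N_\kappa) = -2\sum_i (\alpha_i \log \alpha_i + \beta_i \log \beta_i),
\]
while both quantities are infinite for $\gamma > 0$ (Theorem~\ref{thm:index}). We then compute the standard invariant in the finite index case (Theorem~\ref{thm:std}) and the branching rule of the bimodules for every $\kappa$ (Theorem~\ref{thm:bimod}). The latter shows that $N_\kappa$ is always a maximal subfactor. We also extend the criteria of~\cite{Ya} for irreducibility and for finite index from the point stabilizer to \emph{all} subgroups of $S_\infty$ (Theorems~\ref{thm:irred} and~\ref{thm:subgroups}).

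The main tool is a tensor product decomposition of $M_\kappa$ compatible with the shift (Theorem~\ref{thm:split}). It combines the equivalence relation of~\cite{VK} with a version of Okounkov's mixtures of representations~\cite[Section~3]{Ok}. The operators $a_i$ below, the compact group in Theorem~\ref{thm:std}, and the labels in Theorem~\ref{thm:bimod} are familiar from the theory of admissible representations~\cite{Ol,Ok}.

\section{Preliminaries}

Let $\N = \{0, 1, \ldots\}$. For $I \subset \N$, let $S(I)$ be the group of finitely supported permutations of $I$ and $A(I)$ its alternating subgroup. We put $S_\infty = S(\N)$, $S_n = S(\{0, \ldots, n-1\})$, and $S_{n\le} = S(\{n, n+1, \ldots\})$. The shift $\sigma \colon S_\infty \to S_{1\le}$ sends $(i, j)$ to $(i+1, j+1)$. We write $|g|$ for the least number of transpositions with product $g$.

A Thoma parameter $\kappa$ consists of $\alpha_1 \ge \alpha_2 \ge \cdots \ge 0$, $\beta_1 \ge \beta_2 \ge \cdots \ge 0$, and $\gamma \ge 0$, with total sum $1$. We always assume $\alpha_1, \beta_1 < 1$. In terms of the Thoma measure
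\[
\mu = \sum_i \alpha_i \delta_{\alpha_i} + \sum_i \beta_i \delta_{-\beta_i} + \gamma \delta_0,
\]
the corresponding character is $\tau(g) = \prod_C \int t^{\#C - 1} d\mu(t)$, where $C$ runs over the orbits of $g$ and $0^0 = 1$. In particular $|\tau(g)| < 1$ for $g \ne \Id$. Put $m_k = \int t^k d\mu(t)$. Let $X$ be the set of atoms of $\mu$, and set
\[
w_t = \mu(\{t\}), \qquad d_t = w_t / |t| \qquad (t \in X).
\]
Thus $d_t$ is the multiplicity of $t$ in $\alpha$ if $t > 0$ and that of $-t$ in $\beta$ if $t < 0$. If $\gamma > 0$, then $0 \in X$ and $d_0 = \infty$.

Let $M = M_\kappa$ be the II$_1$ factor of this character. We identify $S_\infty$ with its image in $M$, and write $P_\Gamma$ for the von Neumann algebra generated by a subgroup $\Gamma$. If $I$ is infinite, any bijection $\N \to I$ induces an isomorphism $M \to P_{S(I)}$. In particular $\sigma$ extends to an endomorphism of $M$, whose image is $N = N_\kappa$. The letter $\tau$ will denote the given tracial state of any algebra that occurs, and $E_P$ the trace preserving conditional expectation onto a subalgebra $P$.

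For $d \in \{1, 2, \ldots, \infty\}$, let $B_d$ be the factor of the character $g \mapsto (1/d)^{|g|}$. Then $B_1 = \C$ and $B_\infty = LS_\infty$. For finite $d$, Schur--Weyl duality identifies $B_d$ with the fixed point algebra of $U(d)$ in the tracial infinite tensor product $M_d(\C)^{\otimes \N}$. We use the known value
\begin{equation}\label{eq:dsquare}
[B_d : \sigma(B_d)] = d^2.
\end{equation}
For finite $d$ this is the index of a Wassermann subfactor~\cite{Wa}, and for $d = \infty$ it is the index of a subgroup.

For an inclusion $P \subset L$ of tracial von Neumann algebras, let $[L : P] \in [1, \infty]$ be the least constant $c$ with $y \le c E_P(y)$ for all $y \in L_+$. Equivalently, it is the least constant with $\norm{y} \le c \norm{E_P(y)}$ for such $y$. Let $H(L \mid P)$ be the Connes--St{\o}rmer relative entropy. We need the following facts from Pimsner--Popa~\cite[Sections 2 and 3]{PP}. For II$_1$ factors, $[L : P]$ is the Jones index~\cite{Jo}. In general $H(L \mid P) \le \log [L : P]$, and for $P \subset P_1 \subset L$ one has
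\begin{equation}\label{eq:monotone}
\max \{ H(L \mid P_1), H(P_1 \mid P) \} \le H(L \mid P) \le H(L \mid P_1) + H(P_1 \mid P).
\end{equation}
The logarithm of the index satisfies the same inequalities, by its description in terms of norms.

Suppose that $P \subset L$ are II$_1$ factors and that $(p_k)_k$ are minimal projections of $P' \cap L$ with sum $1$. Then, with infinite values allowed,
\begin{equation}\label{eq:local}
[L : P] = \sum_k \frac{[p_k L p_k : P p_k]}{\tau(p_k)}, \quad
H(L \mid P) = \sum_k \tau(p_k) \log \frac{[p_k L p_k : P p_k]}{\tau(p_k)^2}.
\end{equation}
The first equality is the local index formula of~\cite{Jo}, whose $k$-th term is $\dim_P (p_k L^2(L))$. The second is~\cite[Theorem 4.4]{PP}.

\section{Tensor Product Decomposition}

The group $S_n$ acts on the words $x = x_0 \cdots x_{n-1} \in X^n$ by $(gx)_{g(i)} = x_i$. We write $x \sim y$ when $x$ and $y$ lie in the same orbit. Let $Q_n$ be the atomic von Neumann algebra with matrix units $e_{x,y}$ for $x \sim y$ in $X^n$. Put $e_x = e_{x,x}$, and give $Q_n$ the trace $\tau(e_x) = \prod_i w_{x_i}$. The embeddings $e_{x,y} \mapsto \sum_{t \in X} e_{xt,yt}$ of $Q_n$ into $Q_{n+1}$ preserve the trace. Let $Q$ be the tracial completion of $\bigcup_n Q_n$. Every word $z$ gives an isomorphism
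\[
\theta_z \colon Q \to e_z Q e_z, \qquad \theta_z(e_{x,y}) = e_{zx,zy}.
\]
The elements $a_i = \sum_{x \in X^n} x_i e_x$, where $n > i$, are commuting independent variables with distribution $\mu$.

Let $B = \bigotimes_{t \in X} B_{d_t}$ be the tracial tensor product. Let $\rho_t$ be the endomorphism of $B$ which is the shift on the $t$-th factor and the identity on the others. We regard $Q$ as a subalgebra of $Q \otimes B$.

\begin{thm}\label{thm:split}
There is an isomorphism $\Phi \colon M \to Q \otimes B$ such that
\begin{equation}\label{eq:shift}
\Phi \circ \sigma \circ \Phi^{-1} = \sum_{t \in X} \theta_t \otimes \rho_t.
\end{equation}
\end{thm}

\begin{proof}
Put $\epsilon_t = -1$ for $t < 0$ and $\epsilon_t = 1$ for $t \ge 0$. Let $\pi_t(g) \in B$ be the element $\epsilon_t^{|g|} g$ of the $t$-th factor. Then $\pi_t$ is a representation with $\tau(\pi_t(g)) = (t / w_t)^{|g|}$ and $\rho_t \circ \pi_t = \pi_t \circ \sigma$.

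Let $g \in S_n$ and $x \in X^n$. Suppose that the letter $t$ occupies the positions $i_0 < \cdots < i_{m-1}$ in $x$ and $j_0 < \cdots < j_{m-1}$ in $gx$. Define $c_t(g, x) \in S_m$ by $g(i_k) = j_{c_t(g,x)(k)}$. We have $c_t(gh, x) = c_t(g, hx) c_t(h, x)$, and $c_t(g, xs) = c_t(g, x)$ for $s \in X$. Hence
\[
\Phi(g) = \sum_{x \in X^n} e_{gx,x} \otimes \prod_{t \in X} \pi_t(c_t(g, x))
\]
is independent of $n$ and defines a unitary representation of $S_\infty$. It satisfies $\Phi(g) a_i \Phi(g)^* = a_{g(i)}$.

Only the words that are constant on the orbits of $g$ contribute to the trace. An orbit $C$ carrying the letter $t$ contributes the factor $w_t^{\#C} (t / w_t)^{\#C - 1} = w_t t^{\#C - 1}$. For bounded functions $f_0, \ldots, f_{n-1}$ on $X$ we therefore have
\begin{equation}\label{eq:trace}
\tau\Bigl( \Phi(g) \prod_{i < n} f_i(a_i) \Bigr) = \prod_C \int t^{\#C - 1} \prod_{i \in C} f_i(t) \, d\mu(t),
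\end{equation}
where $C$ runs over the orbits of $g$ in $\{0, \ldots, n-1\}$. In particular $\Phi$ extends to a trace preserving embedding of $M$.

We next prove surjectivity. For distinct $i, j, k$, the elements $a_i^2$, $\Phi((i,j)) a_i$, and $\Phi((i,j)(i,k))$ all have trace $m_2$ by~\eqref{eq:trace}. For a nonempty finite set $J$ not containing $i$, this gives
\begin{equation}\label{eq:average}
\Bigl\| a_i - \frac{1}{\#J} \sum_{j \in J} \Phi((i, j)) \Bigr\|_2^2 = \frac{1 - m_2}{\#J}.
\end{equation}
So $\Phi(M)$ contains the $a_i$ and their joint spectral projections $e_x$. If $x \sim y$, choose $g$ with $gx = y$ which is increasing on the positions of each letter. Then $\Phi(g) e_x = e_{y,x}$, so that $Q \subset \Phi(M)$.

Now fix $t \in X$ and $k \in S_m$. If $t$ occurs at least $m$ times in $x \in X^n$, there is a permutation $g$ of the positions of $t$ with $\Phi(g) e_x = e_x \otimes \pi_t(k)$. The sum of $e_x$ over these words increases to $1$ as $n \to \infty$. Thus $1 \otimes \pi_t(k) \in \Phi(M)$, and $\Phi$ is onto.

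Finally, we have $\sigma(g)(sx) = s(gx)$ for $s \in X$. The permutation $c_t(\sigma(g), sx)$ equals $\sigma(c_t(g, x))$ for $t = s$ and $c_t(g, x)$ for $t \ne s$. This proves~\eqref{eq:shift} on the generators $\Phi(g)$.
\end{proof}

From now on we identify $M$ with $Q \otimes B$. In particular $Q$ is a factor.

\section{Irreducibility for Arbitrary Subgroups}

For $I \subset \N$, let $D(I)$ be the von Neumann algebra generated by $S(I)$ and the $a_i$ for $i \in I$. The monomials $g \prod f_i(a_i)$, with $g \in S(I)$ and finitely many $i \in I$, span a weakly dense $*$-subalgebra of it. If $I$ and $J$ are disjoint, then $D(I)$ and $D(J)$ commute, and they are $\tau$-independent by~\eqref{eq:trace}. If $I$ is infinite, then $D(I) = P_{S(I)}$ by~\eqref{eq:average}. Commuting squares like the following one appear in~\cite{GK}.

\begin{lem}\label{lem:square}
For $I, J \subset \N$ with $J$ finite, we have $E_{D(I)}(D(J)) \subset D(I \cap J)$.
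\end{lem}

\begin{proof}
Let $E_j$ be the expectation onto $D(\N \setminus \{j\})$. Independence gives $E_j(f(a_j)) = \int f d\mu$. If $g$ fixes $j$ and $i \ne j$, the orbits of $g \cdot (i,j)$ are obtained from those of $g$ by merging $\{j\}$ with the orbit of $i$. So~\eqref{eq:trace} gives $\tau(g (i,j) f) = \tau(g a_i f)$ for any product $f$ of functions of the $a_l$ with $l \ne j$. This means that $E_j((i,j)) = a_i$.

Let $j \in J$. Since $(i,j) f(a_j) = f(a_i) (i,j)$, every monomial in $D(J)$ has the form $y f(a_j)$ or $y (i,j) y'$, where $y, y' \in D(J \setminus \{j\})$ and $i \in J \setminus \{j\}$. Hence $E_j(D(J)) \subset D(J \setminus \{j\})$. Applying $E_j$ successively for all $j \in J \setminus I$ sends any element of $D(J)$ into $D(I \cap J)$ without changing its image under $E_{D(I)}$.
\end{proof}

\begin{thm}\label{thm:irred}
Let $\Gamma$ be a subgroup of $S_\infty$ and let $F$ be the union of its finite orbits. Then $P_\Gamma' \cap M$ is the fixed point algebra of $D(F)$ under conjugation by $\Gamma$. It is equal to $\C$ if and only if one of the following holds:
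\begin{enumerate}
\item $F$ is empty;
\item $F$ consists of one point, and $\mu = \delta_0$ or $\mu = \delta_{\pm 1/d}$ for an integer $d \ge 2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $y \in P_\Gamma' \cap M$ and $\varepsilon > 0$. Choose a finite set $J$ with $\norm{y - E_{D(J)}(y)}_2 < \varepsilon$. Neumann's lemma~\cite[Lemma 2.3]{Ne} says that a group acting without finite orbits can move any finite set off itself. Applied to $J \setminus F$, it gives $g \in \Gamma$ with $gJ \cap J \subset F$. As $y$ commutes with $g$, we have $\norm{y - E_{D(gJ)}(y)}_2 < \varepsilon$. So $y$ is within $2\varepsilon$ of $E_{D(gJ)} E_{D(J)}(y)$, which lies in $D(F)$ by Lemma~\ref{lem:square}. This proves the first assertion.

We have $D(\emptyset) = \C$. If $\#F = 1$, then $\Gamma$ acts trivially on $D(F) \simeq \ell^\infty(X)$, and $X$ is a singleton exactly for the measures in (ii). If $\#F \ge 2$, choose a finite $\Gamma$-invariant set with $n \ge 2$ elements, and let $z$ be the sum of all its transpositions. Then $z$ commutes with $\Gamma$, and it is not a scalar because
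\[
\tau(z^2) - \tau(z)^2 = \binom{n}{2} (1 - m_1^2) + n(n-1)(n-2)(m_2 - m_1^2) > 0. \qedhere
\]
\end{proof}

\begin{rmk}
For $\Gamma = S_{1\le}$ the criterion is~\cite[Theorem 1]{Ya}. For $\Gamma = S_{n\le}$ the description of the relative commutant is due to Gohm--K\"ostler~\cite[Section 4]{GK}.
\end{rmk}

\section{Classification of \texorpdfstring{$S_\infty$}{S-infinity} Subfactors}

By Theorem~\ref{thm:irred}, the algebra $N' \cap M$ is commutative with minimal projections $e_t$ for $t \in X$. By~\eqref{eq:shift}, the inclusion $N e_t \subset e_t M e_t$ is $e_t Q e_t \otimes \rho_t(B) \subset e_t Q e_t \otimes B$. Using~\eqref{eq:dsquare} we obtain
\begin{equation}\label{eq:data}
\tau(e_t) = w_t, \qquad [e_t M e_t : N e_t] = d_t^2.
\end{equation}

\begin{thm}\label{thm:class}
Let $\kappa$ and $\kappa'$ be Thoma parameters with Thoma measures $\mu$ and $\mu'$. These three statements are equivalent.
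\begin{enumerate}
\item The inclusions $N_\kappa \subset M_\kappa$ and $N_{\kappa'} \subset M_{\kappa'}$ are isomorphic.
\item There is an isomorphism $M_\kappa \to M_{\kappa'}$ which intertwines the shifts.
\item For every $t > 0$, the pairs $(\mu(\{t\}), \mu(\{-t\}))$ and $(\mu'(\{t\}), \mu'(\{-t\}))$ agree up to order.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (iii) forces $\gamma = \gamma'$, since both measures have mass $1$. The pairs $(w_t, |t|)$ and $(w_t, d_t)$ determine each other. So (iii) holds if and only if there is a bijection between the sets of atoms which preserves $(w_t, d_t)$.

(i) $\Rightarrow$ (iii): An isomorphism matches the minimal projections of the relative commutants, together with their traces and local indices. By~\eqref{eq:data} it gives such a bijection.

(iii) $\Rightarrow$ (ii): The definitions of $Q$, $B$, $\theta_t$, and $\rho_t$ use only the set $X$ and the numbers $(w_t, d_t)$. Hence Theorem~\ref{thm:split} gives the required isomorphism.

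(ii) $\Rightarrow$ (i): The subfactors are the images of the shifts.
\end{proof}

\subsection{Index and relative entropy}

\begin{thm}\label{thm:index}
For every Thoma parameter we have
\[
[M : N] = \int t^{-2} d\mu(t), \qquad H(M \mid N) = \int \log (t^{-2}) \, d\mu(t),
\]
where both integrands take the value $\infty$ at $t = 0$.
\end{thm}

\begin{proof}
Substitute~\eqref{eq:data} into~\eqref{eq:local} and use $d_t^2 / w_t^2 = t^{-2}$.
\end{proof}

\begin{rmk}
These are the formulas stated in the introduction. They show that the entropy bound of~\cite[Theorem 4]{Ya} is attained whenever $\gamma = 0$, regardless of multiplicities. They also show that this bound requires the hypothesis $\gamma = 0$, which is not made in its statement there.
\end{rmk}

\begin{rmk}
The parameters $(\alpha;\beta) = (\frac12, \frac14, \frac14; 0)$ and $(\frac12; \frac14, \frac14)$ give isomorphic subfactors, although the characters are not related by the sign character. The parameter $(\frac12, \frac14; \frac14)$ gives a different subfactor with the same index $10$ and the same entropy $3 \log 2$.
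\end{rmk}

\section{The Standard Invariant}

Suppose first that $\iota = [M : N]$ is finite, so that $X$ is finite and $0 \notin X$. Put
\[
V = \bigoplus_{t \in X} \C^{d_t}, \qquad G = \prod_{t \in X} U(d_t), \qquad h = \bigoplus_{t \in X} |t| 1_{d_t} \in \End_G(V).
\]
Then $\Tr(h) = 1$ and $\Tr(h^{-1}) = \iota$. Let $R$ be the infinite tensor product of copies of $(\End(V), \Tr(h \, \cdot))$ indexed by $\N$, with the product action of $G$. For even $k \ge 0$ put $(V_k, h_k) = (V, h)$, and for odd $k$ put $(V_k, h_k) = (\bar V, \iota^{-1} \bar h^{-1})$. Let $W_k = V_k \otimes \cdots \otimes V_0$ and $W_{-1} = \C$. Let $q_k$ be the projection onto the $G$-invariant unit vector of $V_{k+1} \otimes V_k \simeq \End(V_k)$ corresponding to $h_k^{1/2}$. The computation of the tower below follows Wassermann's invariance principle~\cite{Wa}.

\begin{thm}\label{thm:std}
If $[M : N] < \infty$, the Jones tower $N = M_{-1} \subset M = M_0 \subset M_1 \subset \cdots$ is isomorphic to the tower $M_k = (\End(W_k) \otimes R)^G$. The Jones projections are $q_k \in M_{k+1}$, and the expectations $M_k \to M_{k-1}$ are $\mathcal{E}_k = \Tr(h_k \, \cdot) \otimes \Id$. The higher relative commutants are
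\[
N' \cap M_k = \End_G(W_k), \qquad M' \cap M_k = \End_G(V_k \otimes \cdots \otimes V_1) \otimes 1.
\]
\end{thm}

\begin{proof}
For $x \in X^n$, let $f_x$ be the projection of $V^{\otimes n}$ onto $\bigotimes_i \C^{d_{x_i}}$, and let $u_g$ be the permutation of tensor factors given by $g \in S_n$. By Schur--Weyl duality, the $u_g f_x$ span $\End_G(V^{\otimes n})$. Consider the assignment
\[
u_g f_x \mapsto e_{gx,x} \otimes \bigotimes_t c_t(g, x) \in Q \otimes B.
\]
The elements on both sides obey the product and adjoint rules of the groupoid $S_n \ltimes X^n$. The two faithful traces vanish on them if $gx \ne x$. Otherwise both take the value $\prod_C d_{x_C} |x_C|^{\#C}$, where $x_C$ is the letter on the orbit $C$. The assignment is also compatible with increasing $n$, so it extends to an embedding $R^G \to M$. The right hand side is $\pm \Phi(g) e_x$, so the embedding is onto. It intertwines the shifts by the calculation that proved~\eqref{eq:shift}. Writing $R \simeq \End(V) \otimes R$, we have identified $N \subset M$ with $M_{-1} \subset M_0$, where $M_k$ now denotes $(\End(W_k) \otimes R)^G$.

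The permutations of tensor factors act ergodically on $R$ by the noncommutative Hewitt--Savage law~\cite{St}. They are implemented by the $u_g \in R^G$, so $(R^G)' \cap R = \C$. This gives both formulas for the relative commutants.

Each $M_k$ is a factor. Indeed, a central projection $p \ne 0, 1$ would lie in $\End_G(W_k)$. The conjugate of the nonzero $G$-module $p \End(W_k) (1-p)$ is contained in $\End(W_k)$, which is isomorphic as a $G$-module to $\End(V)^{\otimes (k+1)} \subset R$. We would then have $p M_k (1-p) \ne 0$, a contradiction.

Diagonalizing $h$, one finds $\mathcal{E}_{k+1}(q_k) = \iota^{-1}$ and $q_k y q_k = \mathcal{E}_k(y) q_k$ for $y \in M_k$. The vector $h_k^{1/2}$ is cyclic for $\End(V_k)$. So for $y \in M_{k+1}$ we have $y q_k = y' q_k$ for some $y' \in \End(W_k) \otimes R$, and necessarily $y' = \iota \mathcal{E}_{k+1}(y q_k) \in M_k$. It follows that $M_k q_k M_k$ spans a nonzero, hence weakly dense, ideal of $M_{k+1}$.

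Assume inductively that $M_{k-1} \subset M_k$ is a II$_1$ subfactor of index $\iota$ and that $\mathcal{E}_k$ preserves the trace. For a Pimsner--Popa basis $(b_j)_j$, the element $\sum_j b_j q_k b_j^*$ acts as the identity on the above ideal, so it equals $1$. Sending the Jones projection to $q_k$ thus gives a surjective $*$-homomorphism from the basic construction to $M_{k+1}$. It is injective because a II$_1$ factor is simple. Since $\mathcal{E}_{k+1}(q_k) = \iota^{-1}$, the expectation $\mathcal{E}_{k+1}$ preserves the trace, and the induction continues.
\end{proof}

\subsection{Structure of the bimodules for arbitrary parameters}

We now drop the assumption on the index. For a possibly nonunital endomorphism $\rho$ of a finite factor $L$, let $[\rho]$ be the $L$-bimodule $\rho(1) L^2(L)$ with left action through $\rho$. The intertwiners $[\rho'] \to [\rho]$ are the elements $b \in \rho(1) L \rho'(1)$ with $\rho(y) b = b \rho'(y)$ for all $y \in L$. We denote relative tensor products by juxtaposition and external tensor products by $\boxtimes$.

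Put $K = [\sigma]$, so that $K^n = [\sigma^n]$. After identifying $N$ with $M$, the bimodules $K$ and $\bar K$ become ${}_N L^2(M)_M$ and ${}_M L^2(M)_N$. The principal graphs record the decomposition of their alternating products.

Let $\Lambda_d$ be the set of pairs $(\nu, \lambda)$ of Young diagrams with at most $d$ rows in total. We consider two kinds of moves within $\Lambda_d$.
\begin{itemize}
\item A \emph{raising move} adds a box to $\lambda$ or removes a box from $\nu$.
\item A \emph{lowering move} adds a box to $\nu$ or, provided that $d < \infty$, removes a box from $\lambda$.
\end{itemize}
Let $\Lambda$ be the set of $\xi = (\nu_t, \lambda_t)_t \in \prod_{t \in X} \Lambda_{d_t}$ with finitely many nonempty diagrams. We write $\xi \nearrow \xi'$ (respectively $\xi \searrow \xi'$) if $\xi'$ results from $\xi$ by a raising (respectively lowering) move in one coordinate.

\begin{lem}\label{lem:degree}
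Let $y, b \in M$ satisfy $\sigma^n(y) \ne \sigma^m(y)$ and $\sigma^{n+i}(y) b = b \sigma^{m+i}(y)$ for all $i \in \N$. Then $b = 0$.
\end{lem}

\begin{proof}
If $b'$ lies in $D(J)$ for a finite set $J$, then independence gives
\[
\norm{\sigma^{n+i}(y) b' - b' \sigma^{m+i}(y)}_2 = \norm{\sigma^n(y) - \sigma^m(y)}_2 \norm{b'}_2
\]
for large $i$. The left hand side is at most $2 \norm{y} \norm{b - b'}_2$. Now let $b'$ tend to $b$.
\end{proof}

\begin{thm}\label{thm:bimod}
For every Thoma parameter there are mutually nonisomorphic irreducible $M$-bimodules $Y_\xi$, $\xi \in \Lambda$, such that $Y_\emptyset = L^2(M)$ and
\[
K Y_\xi \simeq \bigoplus_{\xi \nearrow \xi'} Y_{\xi'}, \qquad \bar K Y_\xi \simeq \bigoplus_{\xi \searrow \xi'} Y_{\xi'}.
\]
\end{thm}

\begin{proof}
Suppose first that $X$ is a singleton. By Theorem~\ref{thm:class} we may take $M = B_d$ with $2 \le d \le \infty$. The $a_i$ are then scalars, so Theorem~\ref{thm:irred} shows that $\End(K^n)$ is the image of $\C[S_n]$. Lemma~\ref{lem:degree} with $y = (0,1)$ shows that distinct powers of $K$ are disjoint. Cutting by minimal projections, we get mutually nonisomorphic irreducible bimodules $K_\lambda$, indexed by the diagrams with at most $d$ rows. The tensor product of intertwiners is given by $S_m \times S_n \subset S_{m+n}$. Hence the $K_\lambda$ multiply by the Littlewood--Richardson rule, with diagrams of more than $d$ rows discarded.

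\emph{The case $d < \infty$.} The antisymmetrizer $p \in \C[S_d]$ has rank one in $M_d(\C)^{\otimes d}$. Taking $U(d)$-fixed points in the corresponding corner gives $pMp = p \sigma^d(M)$. So $\Delta = K_{(1^d)}$ is invertible, and $\Delta K_\lambda \simeq K_\lambda \Delta \simeq K_{\lambda + (1^d)}$. As $K$ has finite index and $\Delta \subset K K_{(1^{d-1})}$, Frobenius reciprocity gives $\bar K \simeq K_{(1^{d-1})} \Delta^{-1}$.

Identify $(\nu, \lambda) \in \Lambda_d$ with the highest weight $\omega = (\lambda_1, \lambda_2, \ldots, -\nu_2, -\nu_1)$ of $U(d)$, and put $Y_{\nu,\lambda} = K_{\omega + (r^d)} \Delta^{-r}$ for large $r$. These bimodules are irreducible and mutually nonisomorphic, and they multiply like the irreducible representations of $U(d)$. The assertion is then Pieri's rule.

\emph{The case $d = \infty$.} As a representation of $S_\infty \times S_\infty$, the bimodule $\bar K^p K^q$ is the quasi-regular representation on the cosets of
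\[
L_{p,q} = \{ (\sigma^p(k), \sigma^q(k)) \mid k \in S_\infty \}.
\]
An intertwiner $\bar K^p K^q \to \bar K^{p'} K^{q'}$ is determined by the image of the trivial coset. This image is an $L_{p,q}$-invariant $\ell^2$-function. It is therefore supported on finite orbits, whose points are fixed by the infinite simple subgroup $A(\N)$ of $L_{p,q}$.

If $(g, g') L_{p',q'}$ is such a point, then $g^{-1} \sigma^p(A(\N)) g \subset S_{p'\le}$, so $p \ge p'$. Similarly $q \ge q'$. Taking adjoints, we see that a nonzero intertwiner exists only if $(p,q) = (p',q')$. In that case $g \in S_p \sigma^p(g_1)$ and $g' \in S_q \sigma^q(g_2)$, where $g_1$ and $g_2$ induce the same automorphism of $A(\N)$ and hence are equal. Therefore $\End(\bar K^p K^q) = \C[S_p \times S_q]$, and the bimodules $Y_{\nu,\lambda} = \bar K_\nu K_\lambda$ are irreducible and mutually nonisomorphic. The formula for $\bar K Y_{\nu,\lambda}$ is Pieri's rule.

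The bimodule $K \bar K^p$ is $\ell^2(S_\infty)$ with left action through $\sigma$ and right action through $\sigma^p$, and $S_p$ acts on it by right multiplication. Let $p \ge 1$ and $c = (0, 1, \ldots, p)$. According to whether $g^{-1}(0) \ge p$ or not, we have
\[
S_\infty = S_{1\le} \, c \, S_{p\le} \sqcup S_{1\le} S_p.
\]
The stabilizer of $c$ is $L_{p,1}$, and $cs = \sigma(s) c$ for $s \in S_p$. So the first part gives $\bar K^p K$ with its natural $S_p$-action. Since $\ell^2(S_{1\le}) \simeq \bar K^{p-1}$ and $S_{1\le} \cap S_p = \sigma(S_{p-1})$, the second part gives $\bar K^{p-1} \otimes_{\C[S_{p-1}]} \C[S_p]$. Cutting by a minimal projection of $\C[S_p]$, we obtain
\begin{equation}\label{eq:heis}
K \bar K_\nu \simeq \bar K_\nu K \oplus \bigoplus_{\nu'} \bar K_{\nu'},
\end{equation}
where $\nu'$ runs over the diagrams obtained by removing a box from $\nu$. Multiplication by $K_\lambda$ on the right gives the formula for $K Y_{\nu,\lambda}$.

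\emph{The case $\#X \ge 2$.} By Theorem~\ref{thm:split} we have
\begin{equation}\label{eq:K}
K = \bigoplus_{t \in X} [\theta_t] \boxtimes [\rho_t].
\end{equation}
The $Q$-bimodules $[\theta_t]$ are invertible. They commute up to isomorphism, since $e_{st,ts}$ intertwines $\theta_{ts}$ and $\theta_{st}$. We claim that they freely generate an abelian group, that is, $[\theta_x] \simeq [\theta_y]$ implies $x \sim y$.

Let $x \in X^n$ and $y \in X^m$, and let $b \in e_x Q e_y$ be a nonzero intertwiner. Applying the intertwining relation to $a_i$ gives $a_{n+i} b = b a_{m+i}$ for all $i$. The $a_i$ are distinct because $\#X \ge 2$, so $n = m$ by Lemma~\ref{lem:degree}. For large $k$, the element $E_{Q_k}(b) \in e_x Q_k e_y$ is nonzero and commutes with $a_n, \ldots, a_{k-1}$. It thus involves a matrix unit of the form $e_{xz,yz}$. Hence $xz \sim yz$, which proves the claim.

For $d = 1$ put $Y_{\nu,\lambda} = \C$, and note that $|\lambda| - |\nu|$ identifies $\Lambda_1$ with $\Z$. For $\xi \in \Lambda$, let $Y_\xi$ be the external tensor product of the $Q$-bimodule $\prod_t [\theta_t]^{|\lambda_t| - |\nu_t|}$ and the $B_{d_t}$-bimodules $Y_{\nu_t,\lambda_t}$, almost all of which are trivial. An external tensor product of irreducible bimodules is irreducible and determines its factors up to isomorphism. By the claim and the previous cases, the $Y_\xi$ are thus irreducible and mutually nonisomorphic. The two formulas follow from~\eqref{eq:K}.
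\end{proof}

\begin{rmk}
When $\gamma > 0$, the lowering moves are not the inverses of the raising moves, so Frobenius reciprocity fails. The isomorphism~\eqref{eq:heis} is the analogue for $S_\infty$ of the Mackey relation underlying Khovanov's Heisenberg category~\cite{Kh}. A related infinite index example is studied by Penneys~\cite{Pe}.
\end{rmk}

\begin{cor}
For every Thoma parameter, no factor lies strictly between $N$ and $M$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:bimod} and~\eqref{eq:K} to ${}_N L^2(M)_N = K \bar K$. For $s \ne t$, the summand $e_s L^2(M) e_t$ is irreducible and nontrivial. The summand $e_t L^2(M) e_t$ is the sum of $L^2(N e_t)$ and at most one nontrivial irreducible bimodule. No nontrivial irreducible bimodule occurs twice.

Let $P$ be an intermediate factor. If $L^2(P)$ has only trivial summands, then $P$ is generated by $N$ and the commutative algebra $N' \cap P$, so $P = N$. Otherwise $L^2(P)$ contains a nontrivial summand of some $e_s L^2(M) e_t$. The join of the right supports of its vectors is a nonzero projection of $N' \cap P$ below $e_t$, so $e_t \in P$. It follows that $e_s M e_t \subset P$, and then $e_t M e_t \subset P$.

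Let $q$ be the sum of the $e_r$ with $e_r M e_t \subset P$, so that $qMq \subset P$. If $e_r \le 1 - q$ and $e_u \le q$, then $e_r L^2(M) e_u$ is not contained in $L^2(P)$, and is therefore orthogonal to it. Thus $q$ is central in $P$. We conclude that $q = 1$ and $P = M$.
\end{proof}

\section{Index for Arbitrary Subgroups}

\begin{lem}\label{lem:infinite}
Suppose that $\Gamma \subset S_\infty$ permutes an infinite family $I_1, I_2, \ldots$ of disjoint sets of the same finite size $k \ge 1$. If $k = 1$, assume also that their union has infinite complement. Then $[M : P_\Gamma] = \infty$.
\end{lem}

\begin{proof}
We first choose commuting projections $f_i \ne 0, 1$ for $i \in \N$, in a tracial algebra containing $M$, with two properties. First, $g f_i g^{-1} = f_{g(i)}$. Second, the algebras $C(J)$ generated by $S(J)$ and $(f_i)_{i \in J}$ commute and are independent for disjoint sets $J$. If $\#X \ge 2$, take $f_i = 1_{\{t\}}(a_i)$ for a fixed $t \in X$. If $\mu = \delta_{\pm 1/d}$, take a fixed rank one projection in the $i$-th factor of $M_d(\C)^{\otimes \N} \supset B_d$. If $\mu = \delta_0$, take the coordinate functions in the Bernoulli crossed product $L^\infty(\{0,1\}^\N) \rtimes S_\infty$.

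Put $b_r = \prod_{i \in I_r} f_i$. For $z \in \T$ and $y \in C(J)$ with $J$ finite, the sequence $\Ad(z^{b_1 + \cdots + b_m})(y)$ is eventually constant in $m$. Its limit $\omega_z(y)$ defines a trace preserving action of $\T$ on $C(\N)$. Every $g \in \Gamma$ commutes with $b_1 + \cdots + b_m$ for large $m$, so $\omega$ fixes $P_\Gamma$ pointwise.

If $k \ge 2$, let $J_r = I_{2r-1} \cup I_{2r}$ and $h_r = b_{2r-1} + b_{2r}$, and let $s_r$ exchange a point of $I_{2r-1}$ with a point of $I_{2r}$. If $k = 1$, choose distinct points $j_r$ outside $\bigcup_l I_l$, let $J_r = I_r \cup \{j_r\}$ and $h_r = b_r$, and let $s_r$ be the transposition of $J_r$. In both cases
\[
\omega_z(s_r) = z^{h_r - s_r h_r s_r} s_r \in C(J_r).
\]
The element $h_r - s_r h_r s_r$ has the eigenvalue $1$, attained where $f_i = 1$ on the first half of $J_r$ and $f_i = 0$ on the second half. Hence the projection $p_r = (1 + s_r)/2$ is moved by $\omega_z$ for every $z \ne 1$. The function
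\[
\varphi(z) = \tau(p_r \omega_z(p_r)) / \tau(p_r)
\]
therefore satisfies $0 \le \varphi(z) < 1$ for $z \ne 1$. It does not depend on $r$, since the pairs $(h_r, s_r)$ are conjugate under $S_\infty$.

Let $p = p_1 \cdots p_m$, a nonzero projection in $M$. Since $P_\Gamma$ is contained in the fixed point algebra of $\omega$, independence gives
\[
\tau(p E_{P_\Gamma}(p)) = \norm{E_{P_\Gamma}(p)}_2^2 \le \int_\T \tau(p \, \omega_z(p)) \, dz = \tau(p) \int_\T \varphi(z)^m dz,
\]
where $dz$ is the normalized Haar measure. The left hand side is at least $\tau(p) / [M : P_\Gamma]$, and the last integral tends to $0$ as $m \to \infty$.
\end{proof}

\begin{thm}\label{thm:subgroups}
Let $\Gamma$ be a subgroup of $S_\infty$ and let $F$ be the union of its finite orbits. Put $n = \#F$ and $\Omega = \N \setminus F$. Both $[M : P_\Gamma]$ and $H(M \mid P_\Gamma)$ are infinite unless
\begin{equation}\label{eq:large}
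n < \infty \quad \text{and} \quad A(\Omega) \subset \Gamma.
\end{equation}
Under the condition~\eqref{eq:large}, the following hold.
\begin{enumerate}
\item The index $[M : P_\Gamma]$ is finite if and only if $n = 0$ or $[M : N] < \infty$. The entropy $H(M \mid P_\Gamma)$ is finite if and only if $n = 0$ or $H(M \mid N) < \infty$.
\item The algebra $P_\Gamma$ is a factor if and only if $\Gamma$ acts trivially on $F$, or $\alpha = \beta$ and $\Gamma$ acts faithfully on $\Omega$.
\item If $P_\Gamma$ is a factor, its index is $2 [M : N]^n$ when $\alpha = \beta$ and $\Gamma = A(\Omega)$, and $[M : N]^n$ otherwise. Here $\infty^0 = 1$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that~\eqref{eq:large} fails. It is enough to show that $H(M \mid P_\Gamma) = \infty$. If $\Gamma$ preserves an infinite set $I$ with infinite complement, then $\Gamma \subset \Gamma_1 = S(I) \times S(\N \setminus I)$. By Theorem~\ref{thm:irred} and Lemma~\ref{lem:infinite}, $P_{\Gamma_1}$ is an irreducible subfactor of infinite index. The assertion then follows from~\eqref{eq:local} and~\eqref{eq:monotone}.

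If there is no such set $I$, then $n < \infty$ and $\Omega$ is a single orbit. By the Jordan--Wielandt theorem~\cite[Theorem 3.3D]{DM}, a primitive subgroup of $S(\Omega)$ contains $A(\Omega)$. The subgroup $\Gamma \cap S(\Omega)$ has finite index in the image of $\Gamma$ in $S(\Omega)$, and $A(\Omega)$ has no proper subgroup of finite index. So primitivity of $\Gamma$ on $\Omega$ would imply~\eqref{eq:large}. Hence $\Gamma$ preserves a nontrivial partition of $\Omega$ into blocks of equal size. The blocks are finite, because each is moved off itself by a finitely supported permutation.

Let $\Gamma_1$ be the stabilizer of this partition in $S(\Omega)$. Theorem~\ref{thm:irred}, Lemma~\ref{lem:infinite}, and~\eqref{eq:local}, applied in $D(\Omega) \simeq M$, give $H(D(\Omega) \mid P_{\Gamma_1}) = \infty$. The algebra $P_{S(F)} \otimes P_{\Gamma_1}$ has finite index over $P_{\Gamma_1}$ and contains $P_\Gamma$. By~\eqref{eq:monotone} we again get $H(M \mid P_\Gamma) = \infty$.

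From now on assume~\eqref{eq:large}. Put $L = P_{A(\Omega)}$ and fix a transposition $s \in S(\Omega)$. By Theorem~\ref{thm:irred}, $L$ is irreducible in $D(\Omega)$. As $s$ normalizes $L$, the element $E_L(s) s$ commutes with $L$, so either $s \in L$ or $E_L(s) = 0$. The latter means that $\tau$ vanishes on the odd permutations. This happens exactly when the odd moments of $\mu$ vanish, that is, when $\alpha = \beta$. Thus $D(\Omega) = L$ if $\alpha \ne \beta$, while $D(\Omega) = L \rtimes \Z/2\Z$ for the outer action $\Ad s$ if $\alpha = \beta$.

(i) Both $P_\Gamma$ and $D(\Omega)$ are intermediate algebras of the finite index inclusion $L \subset P_{S(F)} \otimes D(\Omega)$. By~\eqref{eq:monotone} and its analogue for the index, we may replace $P_\Gamma$ by $D(\Omega)$, which is conjugate to $\sigma^n(M)$. This subfactor has index $[M : N]^n$. For $n \ge 1$, its relative entropy lies between $H(M \mid N)$ and $n H(M \mid N)$.

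(ii) and (iii) Let $\Gamma_0$ be the image of $\Gamma$ in $S(F)$ if $\alpha \ne \beta$, and $\Gamma \cap S(F)$ if $\alpha = \beta$. The condition in (ii) says that $\Gamma_0$ is trivial. In both cases $\Gamma_0$ lies in $P_\Gamma$ and is normalized by $\Gamma$. For $t \in X$, the projection
\[
q = \frac{1}{\#\Gamma_0} \sum_{g \in \Gamma_0} \epsilon_t^{|g|} g
\]
is therefore central in $P_\Gamma$. It is nonzero, since~\eqref{eq:trace} gives
\[
\tau\Bigl( q \prod_{i \in F} 1_{\{t\}}(a_i) \Bigr) = \frac{w_t^n}{\#\Gamma_0} \sum_{g \in \Gamma_0} (1/d_t)^{|g|} > 0.
\]
If $P_\Gamma$ is a factor, then $q = 1$. This forces $|\tau(g)| = 1$ on $\Gamma_0$, so $\Gamma_0$ is trivial.

Conversely, let $\Gamma_0$ be trivial. If $\alpha \ne \beta$, then $P_\Gamma = D(\Omega)$. If $\alpha = \beta$ and $\Gamma = A(\Omega)$, then $P_\Gamma = L$ has index $2 [M : N]^n$. In the remaining case, $\Gamma$ is generated by $A(\Omega)$ and $us$ for some $u \in S(F)$ with $u^2 = \Id$. We have $E_L(us) = \tau(u) E_L(s) = 0$, and $\Ad(us) = \Ad s$ on $L$. Hence $P_\Gamma \simeq L \rtimes \Z/2\Z$ is a factor, and its index in $M$ is $[M : N]^n$.
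\end{proof}

\begin{cor}
A subgroup $\Gamma \subset S_\infty$ generates a proper irreducible subfactor of finite index in $M_\kappa$ exactly in the following cases.
\begin{enumerate}
\item $\alpha = \beta$ and $\Gamma = A(\N)$. The index is $2$.
\item $\mu = \delta_{\pm 1/d}$ for an integer $d \ge 2$, and $\Gamma$ is the stabilizer of a point in $S_\infty$ or in $A(\N)$. The index is $d^2$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:irred}, \ref{thm:index}, and~\ref{thm:subgroups}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} R. Conti and G. Lechner, \emph{Yang--Baxter endomorphisms}, J. Lond. Math. Soc. (2) \textbf{103} (2021), 633--671. arXiv:1909.04127.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics, vol. 163, Springer, 1996.

\bibitem{GK} R. Gohm and C. K\"ostler, \emph{Noncommutative independence from characters of the infinite symmetric group $\mathbb{S}_\infty$}, arXiv:1005.5726.

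\bibitem{Jo} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem{Kh} M. Khovanov, \emph{Heisenberg algebra and a graphical calculus}, Fund. Math. \textbf{225} (2014), 169--210.

\bibitem{LPW} G. Lechner, U. Pennig, and S. Wood, \emph{Yang--Baxter representations of the infinite symmetric group}, Adv. Math. \textbf{355} (2019), 106769. arXiv:1707.00196.

\bibitem{Ne} P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. (Basel) \textbf{27} (1976), 3--17.

\bibitem{Ok} A. Okounkov, \emph{On the representations of the infinite symmetric group}, Zap. Nauchn. Sem. POMI \textbf{240} (1997), 166--228. arXiv:math/9803037.

\bibitem{Ol} G. I. Olshanski, \emph{Unitary representations of $(G,K)$-pairs connected with the infinite symmetric group $S(\infty)$}, Algebra i Analiz \textbf{1} (1989), no. 4, 178--209.

\bibitem{Pe} D. Penneys, \emph{A planar calculus for infinite index subfactors}, Comm. Math. Phys. \textbf{319} (2013), 595--648. arXiv:1110.3504.

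\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem{St} E. St{\o}rmer, \emph{Symmetric states of infinite tensor products of $C^*$-algebras}, J. Funct. Anal. \textbf{3} (1969), 48--68.

\bibitem{Th} E. Thoma, \emph{Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe}, Math. Z. \textbf{85} (1964), 40--61.

\bibitem{VK} A. M. Vershik and S. V. Kerov, \emph{Characters and factor representations of the infinite symmetric group}, Soviet Math. Dokl. \textbf{23} (1981), 389--392.

\bibitem{Wa} A. Wassermann, \emph{Coactions and Yang--Baxter equations for ergodic actions and subfactors}, Operator algebras and applications, Vol. 2, London Math. Soc. Lecture Note Ser., vol. 136, Cambridge Univ. Press, 1988, pp. 203--236.

\bibitem{Ya} M. Yamashita, \emph{On subfactors arising from asymptotic representations of symmetric groups}, Proc. Amer. Math. Soc. \textbf{140} (2012), 249--261. Statements are cited from arXiv:0912.0820.

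\end{thebibliography}

\end{document}
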